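\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ell}{\widehat{Ell}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic genera without factorization]
{Elliptic Genera of Singular Varieties without Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The singular elliptic genus of Borisov and Libgober is computed on a
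resolution of singularities. Its independence of the resolution is usually
deduced from the weak factorization theorem and a formula for a single
blowup. We give a direct proof that needs neither. A resolution and a model
dominating it are placed at the two ends of a variety with a $\CC^*$-action.
An elliptic genus of this variety, which depends on an auxiliary parameter,
vanishes identically, and its residue in the parameter is the difference of
the genera of the two ends.
\end{abstract}

\maketitle

\section{Introduction}

This note grew out of the question of how much birational geometry is needed
to define the elliptic genus of a singular variety. Let $Z$ be a proper
$\QQ$-Gorenstein complex variety with log-terminal singularities. Let
$\pi:Y\to Z$ be a resolution whose exceptional divisor $\sum E_k$ has simple
normal crossings, and write $K_Y=\pi^*K_Z+\sum\alpha_kE_k$. Borisov and
Libgober \cite{BL} consider the integral
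\begin{equation}\label{BLformula}
\Ell_Y(Z;z,\tau)=\int_Y
\prod_l\frac{\frac{y_l}{2\pi\ii}\,\theta(\frac{y_l}{2\pi\ii}-z)\theta'(0)}
{\theta(-z)\theta(\frac{y_l}{2\pi\ii})}
\prod_k\frac{\theta(\frac{e_k}{2\pi\ii}-(\alpha_k+1)z)\theta(-z)}
{\theta(\frac{e_k}{2\pi\ii}-z)\theta(-(\alpha_k+1)z)},
\end{equation}
in which the $y_l$ are the Chern roots of $Y$ and $e_k=c_1(\cO(E_k))$. Their
key result, \cite[Theorem 3.2]{BL}, is that \emph{this integral does not
depend on $Y$}. We reprove that theorem, together with its version for
log-terminal pairs and its refinement to homology classes
(cf.\ \cite{Wang}, \cite{BL2}). The orbifold genus, which is the other
subject of \cite{BL}, plays no role here.

All earlier proofs known to us have two parts. The weak factorization theorem
\cite{AKMW} connects two resolutions by blowups and blowdowns with smooth
centers, and a separate argument treats one blowup. In \cite{BL} and in
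Wang's paper \cite{Wang} that argument is a residue calculation with the
Chern classes of a blowup. Waelder \cite{Waelder} replaces the calculation by
a rigidity theorem for toric Calabi--Yau pairs, and Han and K.~Liu
\cite{HanLiu} replace it by circle localization on the deformation to the
normal cone. In each case most of the difficulty lies in weak factorization.

The proof below dispenses with both parts. Given a blowup $Y'\to Y$ of an
ideal, with $Y'$ smooth, we modify $Y\times\PP^1$ to a smooth
$\CC^*$-variety $B$ that contains $Y'$ and $Y$ as fixed divisors. We then move
the discrepancies on $B$ in the direction of the principal divisor of the
coordinate $t$ on $\PP^1$, with a parameter $s$. The resulting elliptic genus
of $B$ is zero for all small $s\neq0$. Its residue at $s=0$ is the difference
of the genera of $Y$ and $Y'$. Beyond standard facts on blowups and
discrepancies, we use only equivariant resolution of singularities and the
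localization formula.

Both ingredients have a history. The variety $B$ is W\l odarczyk's birational
cobordism \cite{Wlod}, in the compact form of \cite[Section 2]{AKMW}. Its
construction is the short opening step of the proof of weak factorization.
The later steps, which include torification and the factorization of toroidal
maps, are not needed here. The vanishing theorem is a version for pairs of
the rigidity theorems of Hirzebruch \cite{Hirz} and Krichever \cite{Krich}.
We prove it in full, by the method of Bott and Taubes \cite{BT} of passing to
fixed sets of finite subgroups. For toric pairs it appears in \cite{Waelder},
where the passage from rigidity to vanishing is credited to Hattori, and
where opposite log discrepancies at $0$ and $\infty$ are also used. Totaro
\cite{Totaro} applied rigidity to classical flops, and H.~Liu \cite{HLiu}
compared the elliptic genera of the two ends of a master space whose normal
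weights are $\pm1$. What we believe to be new is the deformation by
$\mathrm{div}(t)$ followed by the residue in $s$. It treats the whole
cobordism at once, with no restriction on its weights and no analysis of its
intermediate quotients.

The paper is organized as follows. Section \ref{prelim} fixes notation and
states the results that we quote. Section \ref{vanish} proves the vanishing
theorem. In Section \ref{sing} we construct $B$, prove the main result,
Theorem \ref{main}, and discuss pairs that are not log-terminal.

\section{Preliminaries}\label{prelim}

Varieties are irreducible and defined over $\CC$, and they need not be
projective. Cohomology has complex coefficients. We abbreviate ``simple normal
crossings'' to snc and put $T=\CC^*$.

\subsection{Elliptic classes}
Fix $\tau$ in the upper half plane, and let $\Lambda=\ZZ+\ZZ\tau$ and
$\Lambda_\QQ=\QQ+\QQ\tau$. Our main identities are between meromorphic
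functions of $z$, so we may and do fix $z\notin\Lambda_\QQ$.

The Jacobi theta function $\theta(x)=\theta(x,\tau)$ is odd and entire. Its
zeros are simple and form the lattice $\Lambda$, and it satisfies
$\theta(x+1)=-\theta(x)$ and
$\theta(x+\tau)=-\ee^{-\pi\ii\tau-2\pi\ii x}\theta(x)$. For $b\notin\Lambda$
put
$$
\phi(x,b)=\frac{\theta(x-b)\theta'(0)}{\theta(x)\theta(-b)},\qquad
\psi(x,b)=\frac{\phi(x,b)}{\phi(x,z)}
=\frac{\theta(x-b)\theta(-z)}{\theta(x-z)\theta(-b)}.
$$
As a function of $x$, $\phi(x,b)$ has its poles on $\Lambda$ and its zeros on
$b+\Lambda$, and
\begin{equation}\label{period}
\phi(x+m+n\tau,b)=\ee^{2\pi\ii nb}\phi(x,b)\qquad(m,n\in\ZZ).
\end{equation}
Both $x\phi(x,b)$ and $\psi(x,b)$ are power series in $x$ with constant term
$1$. Coefficient by coefficient,
\begin{equation}\label{residue}
\lim_{b\to0}\,b\,\psi(x,b)=-\frac1{\phi(x,z)}.
\end{equation}

Let $X$ be a smooth proper variety with Chern roots $x_l$. Let $\sum D_k$ be
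an snc divisor on $X$, and put $d_k=c_1(\cO(D_k))$. For numbers
$b_k\notin\Lambda$ we set
$$
\cE_b(X)=\prod_lx_l\phi(x_l,z)\prod_k\psi(d_k,b_k)\in H^*(X).
$$
If $\Delta=\sum(1-a_k)D_k$ with nonzero rational $a_k$, we write
$\cE(X,\Delta)$ for this class with $b_k=a_kz$. A component with $a_k=1$
contributes the factor $1$, so it can be added or omitted.

\subsection{Log-terminal pairs}\label{logterm}
Let $Z$ be normal and let $D$ be a $\QQ$-divisor, not necessarily effective,
such that $K_Z+D$ is $\QQ$-Cartier. On a resolution $\pi:Y\to Z$ define
$\Delta_Y$ by
$$
K_Y+\Delta_Y=\pi^*(K_Z+D),\qquad \pi_*\Delta_Y=D.
$$
If $\Delta_Y=\sum(1-a_k)E_k$, then $a_k=\alpha_k+1$ is the \emph{log
discrepancy} of $E_k$. The pair is \emph{log-terminal} if all $a_k$ are
positive on every resolution.

We use the following elementary fact \cite[Corollary 2.31]{KM}. Suppose that
$Z$ is smooth, that $D$ has snc support and coefficients at most $1$, and
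that the components with coefficient $1$ are disjoint. Then every exceptional
divisor over $Z$ has positive log discrepancy.

\subsection{Resolutions and blowups}\label{resol}
Let $X$ be a variety, and let $S$ be the support of an effective Cartier
divisor that contains the singular locus. There is a composite of blowups
$\tilde X\to X$, with centers over $S$, such that $\tilde X$ is smooth and
the preimage of $S$ is snc. It is an isomorphism over the open set where $X$
is smooth and $S$ is snc, and any $T$-action on $X$ that preserves $S$ lifts
to $\tilde X$. This is functorial resolution of $X$
\cite[Theorem 3.36]{Kollar}, followed by functorial resolution of the
preimage of $S$ \cite[Theorem 1.4]{BDMV}. The action lifts by functoriality
for the action and projection maps $T\times X\to X$.

For a dense open set $V$, a \emph{$V$-admissible blowup} is the blowup of a
coherent ideal that is trivial on $V$. A composite of such blowups is again
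one \cite[5.1.4]{RG}. Chow's lemma \cite[5.7.12]{RG} says that if two proper
varieties contain $V$, then the identity of $V$ extends to a morphism from
some $V$-admissible blowup of the first to the second.

\subsection{Localization}\label{loc}
Let $T$ act on a smooth proper variety $M$, and write
$H^*_T(\mathrm{pt})=\CC[u]$. The fixed set of a closed subgroup of $T$ is
smooth, and its tangent bundle is the invariant part of $TM$. On a component
$F$ of $M^T$, the equivariant Chern roots of a $T$-bundle have the form
$x+wu$, where $x$ is a Chern root of the summand of weight $w\in\ZZ$. For
$\xi\in\prod_jH^j_T(M)$ the localization formula \cite{AB} reads
\begin{equation}\label{ABformula}
\sum_F\int_F\frac{\xi|_F}{e_T(N_{F/M})}=\int_M\xi\ \in\ \CC[[u]],
\end{equation}
where $e_T$ is the equivariant Euler class. The terms on the left are Laurent
series in $u$. The constant term on the right is the integral of the
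underlying ordinary class.

\section{Vanishing of elliptic genus}\label{vanish}

In this section $B$ is a smooth proper variety with a $T$-action, and
$\sum D_k$ is an invariant snc divisor. We linearize $\cO(D_k)$ so that its
canonical section is invariant. For a component $F$ of $B^T$, we denote by
$w_l$ the weights of $TB|_F$ and by $v_k$ the weight of $\cO(D_k)|_F$.

\begin{theorem}\label{vanishing}
Let $b_k\in\CC\setminus\Lambda$. Suppose that the number
$$
c=z\sum_lw_l+\sum_k(b_k-z)v_k
$$
is the same for all $F$, and that $c\notin\Lambda$. Then
$\int_B\cE_b(B)\,\rho^*\gamma=0$ for every $T$-invariant morphism
$\rho:B\to Y$ and every $\gamma\in H^*(Y)$.
\end{theorem}

\begin{proof}
Consider $G(u)=\sum_FG_F(u)$, where
\begin{equation}\label{GF}
G_F(u)=\int_F\rho^*\gamma\prod_{w_l=0}x_l\phi(x_l,z)
\prod_{w_l\neq0}\phi(x_l+w_lu,z)
\prod_k\frac{\phi(d_k+v_ku,b_k)}{\phi(d_k+v_ku,z)}.
\end{equation}
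The integrand is expanded in the nilpotent classes $x_l$ and $d_k$, so $G_F$
is a meromorphic function of $u\in\CC$. By \eqref{period},
\begin{equation}\label{Gperiod}
G(u+1)=G(u),\qquad G(u+\tau)=\ee^{2\pi\ii c}G(u).
\end{equation}
We will show that $G$ is entire.

\emph{There are no poles outside $\Lambda_\QQ$.} If $v_k\neq0$, the invariant
section of $\cO(D_k)$ vanishes on $F$, so $F\subset D_k$. By the snc
condition, the differentials of these sections give an equivariant surjection
$TB|_F\to\bigoplus_{v_k\neq0}\cO(D_k)|_F$. The classes $d_k+v_ku$ with
$v_k\neq0$ can therefore be taken as part of the list of roots $x_l+w_lu$,
and the corresponding denominators in \eqref{GF} cancel. Every remaining
factor that involves $u$ has the form $\phi(x+wu,b)$ with $w\neq0$, and it is
regular unless $wu\in\Lambda$.

\emph{There are no poles in $\Lambda_\QQ$.} Let $u_0=\alpha+\beta\tau$ with
$\alpha,\beta\in\QQ$, and let $n$ be the order of $u_0$ in $\CC/\Lambda$. For
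$w\in\ZZ$ put
$$
\phi_w(x,b)=\ee^{-2\pi\ii w\beta b}\,\phi(x+wu_0,b).
$$
By \eqref{period}, $\phi_w$ depends only on $w$ modulo $n$, and
$\phi_0=\phi$. If $n\nmid w$, then $\phi_w(x,b)$ is regular at $x=0$, and
$\phi_w(0,z)\neq0$ because $z\notin\Lambda_\QQ$. Hence
$\phi_w(x,b)/\phi_w(x,z)$ is a power series in $x$ for every $w$.

Let $M$ be a component of the fixed set of the group $\mu_n\subset T$ of
$n$-th roots of unity. Decompose $TB|_M=\bigoplus_{j\in\ZZ/n}N_j$ according
to the characters of $\mu_n$, so that $N_0=TM$. Let $j_k$ be the character of
$\cO(D_k)|_M$. We obtain a class in $\prod_jH^j_T(M)$ by setting
$$
\xi_M=\rho^*\gamma\prod_{x\in N_0}x\phi(x,z)
\prod_{j\neq0}\prod_{x\in N_j}\phi_j(x,z)
\prod_k\frac{\phi_{j_k}(\delta_k,b_k)}{\phi_{j_k}(\delta_k,z)}.
$$
Here $x\in N_j$ runs over the equivariant Chern roots,
$\delta_k=c_1^T(\cO(D_k))$, and $\gamma$ is regarded as an equivariant class
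for the trivial action on $Y$.

On a fixed component $F\subset M$ we have $v_k\equiv j_k$ modulo $n$, and the
roots of $N_j$ are the $x_l+w_lu$ with $w_l\equiv j$. The class
$e_T(N_{F/M})$ is the product of those roots of $N_0$ for which $w_l\neq0$.
Now replace $u$ by $u_0+u$ in \eqref{GF} and rewrite each factor in terms of
the $\phi_w$. The exponentials multiply to $\ee^{2\pi\ii\beta c}$, which gives
an equality of Laurent series
$$
G_F(u_0+u)=\ee^{2\pi\ii\beta c}\int_F\frac{\xi_M|_F}{e_T(N_{F/M})}.
$$
Each $F$ lies in exactly one $M$, and $c$ does not depend on $F$. So
\eqref{ABformula} yields
$$
G(u_0+u)=\ee^{2\pi\ii\beta c}\sum_M\int_M\xi_M\ \in\ \CC[[u]],
$$
and $G$ is regular at $u_0$. For $u_0=0$ we have $n=1$ and $M=B$, so that
$G(0)=\int_B\cE_b(B)\,\rho^*\gamma$.

Being entire and of period $1$, the function $G$ has a Fourier expansion
$\sum g_m\ee^{2\pi\ii mu}$. By \eqref{Gperiod},
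$g_m(\ee^{2\pi\ii m\tau}-\ee^{2\pi\ii c})=0$. Since $c\notin\Lambda$, all
$g_m$ vanish, and in particular $G(0)=0$.
\end{proof}

\section{Singular elliptic genus}\label{sing}

We now return to singular varieties and recall the definition of \cite{BL} in
our notation.

\begin{definition}\label{def}
Let $(Z,D)$ be a pair as in \S\ref{logterm}, with $Z$ proper. Let
$\pi:Y\to Z$ be a resolution such that $\Delta_Y$ has snc support and no
coefficient equal to $1$. We set
$$
\Ell_Y(Z,D;z,\tau)=(2\pi\ii)^{-\dim Z}\int_Y\cE(Y,\Delta_Y).
$$
\end{definition}

The constant accounts for the division of all degree two classes by
$2\pi\ii$ in \eqref{BLformula}. Thus for $D=0$ we recover exactly
\eqref{BLformula}.

\begin{theorem}\label{main}
If $(Z,D)$ is log-terminal, then $\Ell_Y(Z,D;z,\tau)$ is the same for all
resolutions $Y$ on which $\Delta_Y$ has snc support. So is the class
$\pi_*(\cE(Y,\Delta_Y)\cap[Y])\in H_*(Z)$.
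\end{theorem}

We first treat the following situation. Let $Y$ be smooth and proper, and let
$\Delta$ be a $\QQ$-divisor on $Y$ with snc support and coefficients less
than $1$. Let $V\subset Y\setminus\Supp\Delta$ be a dense open set. Let
$f:Y'\to Y$ be a $V$-admissible blowup such that $Y'$ is smooth and
$Y'\setminus V$ is an snc divisor, and write
$K_{Y'}+\Delta'=f^*(K_Y+\Delta)$.

\begin{lemma}\label{cobordism}
There exist a smooth proper $T$-variety $B$, an invariant morphism
$\rho:B\to Y$, an invariant snc divisor $\sum D_k$ with two disjoint
distinguished components $D_0$ and $D_\infty$, and numbers $a_k\in\QQ$,
$m_k\in\ZZ$, with the following properties.
\begin{enumerate}
\item[(i)] $(a_0,m_0)=(0,1)$, $(a_\infty,m_\infty)=(0,-1)$, and $a_k\neq0$
for all other $k$.
\item[(ii)] $D_0\cong Y'$ and $D_\infty\cong Y$ over $Y$. Every other $D_k$
meets each of them in a prime divisor or not at all, and
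$\sum_{k\neq0,\infty}(1-a_k)D_k$ restricts to $\Delta'$ on $D_0$ and to
$\Delta$ on $D_\infty$.
\item[(iii)] On every component of $B^T$,
$$\sum_lw_l+\sum_k(a_k-1)v_k=0,\qquad\sum_km_kv_k=1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the blowup of the ideal $I$, trivial on $V$. Let $T$ act on
$Y\times\PP^1$ by scaling the coordinate $t$ of $\PP^1$. Let $X$ be the
blowup of $Y\times\PP^1$ along the invariant subscheme of $Y\times\{0\}$ with
ideal $(I,t)$. Denote by $S\subset X$ the preimage of the support of
$$
\Gamma=\Delta\times\PP^1+Y\times\{0\}+Y\times\{\infty\}.
$$
Away from $t=0$ nothing has changed, so there $X$ is smooth and $S$ is snc.

The same holds near the proper transform of $Y\times\{0\}$. Indeed, over an
affine open set $\Spec R\subset Y$, the chart of $X$ attached to a nonzero
$g\in I$ is
$$
\Spec R[I/g][t'],\qquad t=gt'.
$$
This is the product of the chart $\Spec R[I/g]$ of $Y'$ with an affine line.
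These charts glue to an open set $U\subset X$, which is the total space of a
line bundle over $Y'$. Its zero section $t'=0$ is proper, hence closed in
$X$, and is the proper transform of $Y\times\{0\}$. The function $g$
generates $I\cO_{Y'}$ on its chart, so it has no zeros on $V$ there.
Consequently $S\cap U$ consists of the zero section and the preimages of some
components of $Y'\setminus V$. It is therefore snc.

Let $B\to X$ be the equivariant resolution of $(X,S)$ from \S\ref{resol}. It
is an isomorphism over $U$ and over $t\neq0$. Write
$\sigma=(\rho,t):B\to Y\times\PP^1$ for the resulting map. Let the $D_k$ be
the components of the preimage of $S$, where $D_0$ is the zero section of $U$
and $D_\infty=Y\times\{\infty\}$. Define $a_k$ and $m_k$ by
$$
K_B+\sum_k(1-a_k)D_k=\sigma^*(K_{Y\times\PP^1}+\Gamma),\qquad
\mathrm{div}(t)=\sum_km_kD_k.
$$

(i) The values for $k=0,\infty$ are clear. Any other $D_k$ is either the
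proper transform of a component of $\Delta\times\PP^1$ or is exceptional for
$\sigma$. In the first case $a_k>0$ by the assumption on $\Delta$. In the
second case $a_k>0$ by \S\ref{logterm}, applied to $(Y\times\PP^1,\Gamma)$.

(ii) Near $D_\infty$ everything is a product, and the components meeting
$D_0$ were described above. It remains to find their coefficients. Choose
$N>0$ with $N\Delta$ integral. Let $\omega$ be a local generator of
$\cO(N(K_Y+\Delta))$, viewed as a rational pluricanonical form. Over its
domain, the divisor of $\rho^*\omega\wedge(dt/t)^N$ is $N\sum(a_k-1)D_k$. On
$U$ we have $dt/t=dt'/t'+dg/g$, and the wedge of $dg/g$ with a top form of
$Y'$ is zero. So this form equals $f^*\omega\wedge(dt'/t')^N$, whose divisor
is $-N$ times the sum of $D_0$ and the pullback of $\Delta'$.

(iii) Since $dt/t$ is invariant, the map
$\omega\mapsto\rho^*\omega\wedge(dt/t)^N$ gives an equivariant isomorphism
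$$
\rho^*\cO(N(K_Y+\Delta))\cong
(\det TB)^{-N}\otimes\bigotimes_k\cO(D_k)^{N(1-a_k)}.
$$
The left side has weight zero at every fixed point, because $\rho$ is
invariant. This is the first identity. The bundle $\cO(\sum m_kD_k)$ is
generated by the $T$-eigenfunction $1/t$, so its weight is the same at all
fixed points. On the fixed component $D_\infty$ this weight is
$m_\infty v_\infty=(-1)(-1)=1$.
\end{proof}

\begin{proposition}\label{change}
For every $\gamma\in H^*(Y)$,
$$
\int_{Y'}\cE(Y',\Delta')\,f^*\gamma=\int_Y\cE(Y,\Delta)\,\gamma.
$$
\end{proposition}

\begin{proof}
Take $B$ from Lemma \ref{cobordism} and put
$$
b_k=a_kz+m_ks.
$$
For small $s\neq0$ no $b_k$ lies in $\Lambda$, by (i). The number $c$ of
Theorem \ref{vanishing} equals $s$ on every fixed component, by (iii).
Therefore
\begin{equation}\label{zero}
\int_BA(s)\,\psi(d_0,s)\,\psi(d_\infty,-s)=0,
\end{equation}
where
$$
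A(s)=\rho^*\gamma\prod_lx_l\phi(x_l,z)
\prod_{k\neq0,\infty}\psi(d_k,a_kz+m_ks)
$$
is regular at $s=0$, again by (i). Since $d_0d_\infty=0$ and $\psi$ has
constant term $1$,
$$
\psi(d_0,s)\,\psi(d_\infty,-s)=\psi(d_0,s)+\psi(d_\infty,-s)-1.
$$
Multiply \eqref{zero} by $s$ and let $s\to0$. By \eqref{residue} we obtain
$$
\int_B\frac{A(0)}{\phi(d_0,z)}=\int_B\frac{A(0)}{\phi(d_\infty,z)},
\qquad\text{that is,}\qquad
\int_{D_0}\frac{A(0)}{d_0\phi(d_0,z)}
=\int_{D_\infty}\frac{A(0)}{d_\infty\phi(d_\infty,z)}.
$$
On $D_0$, division by $d_0\phi(d_0,z)$ removes the factor of the normal
bundle from $\prod_lx_l\phi(x_l,z)$ and leaves that of $TD_0$. By (ii), the
integrand on $D_0$ is thus $\cE(Y',\Delta')f^*\gamma$. In the same way, the
integrand on $D_\infty$ is $\cE(Y,\Delta)\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi_i:Y_i\to Z$, $i=1,2$, be two such resolutions. Choose a dense open
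set $V\subset Z\setminus\Supp D$ over which both are isomorphisms. By
\S\ref{resol}, some $V$-admissible blowup $W_1$ of $Y_1$ maps to $Y_2$, and
some $V$-admissible blowup $W=\mathrm{Bl}_JY_2$ maps to $W_1$. By the
universal property of blowups, $W$ is also the blowup of $J\cO_{W_1}$. Hence
$W$ is a $V$-admissible blowup of both $Y_1$ and $Y_2$. Blow up
$W\setminus V$ and resolve as in \S\ref{resol}. This gives a smooth $Y'$,
with $Y'\setminus V$ an snc divisor, such that both maps $f_i:Y'\to Y_i$ are
$V$-admissible blowups.

The morphisms $\pi_1f_1$ and $\pi_2f_2$ agree on $V$, so they are equal, and
both $f_i$ produce the same divisor $\Delta'=\Delta_{Y'}$. Proposition
\ref{change} says that
$$
f_{i*}\bigl(\cE(Y',\Delta_{Y'})\cap[Y']\bigr)
=\cE(Y_i,\Delta_{Y_i})\cap[Y_i].
$$
Applying $\pi_{i*}$ gives the equality of classes on $Z$. Taking degrees
gives the equality of genera.
\end{proof}

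\begin{remark}
The snc condition is imposed only on $\Supp\Delta_Y$, and not on the whole
exceptional set. The theorem therefore applies directly to crepant
resolutions, including small ones, for which $\Delta_Y=0$. It shows, as in
\cite{BL}, that they all have the same elliptic genus.
\end{remark}

For pairs that are not log-terminal, Borisov and Libgober perturb $D$ to
$D+H/n$ and let $n\to\infty$. The equality of perturbed genera on which
\cite[Theorem 3.5]{BL} rests also follows from our argument.

\begin{proposition}\label{perturbed}
Let $(Z,D)$ be any pair with $Z$ proper. Let $H$ be an effective Cartier
divisor whose support contains $\Supp D$ and the singular locus of $Z$. Let
$\pi_i:Y_i\to Z$, $i=1,2$, be resolutions on which
$\Supp\Delta_{Y_i}\cup\pi_i^{-1}(H)$ is snc. Then
$$
\Ell_{Y_1}(Z,D+\epsilon H;z,\tau)=\Ell_{Y_2}(Z,D+\epsilon H;z,\tau)
$$
for all but finitely many $\epsilon\in\QQ$. In particular, if one side has a
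limit as $\epsilon\to0$, then the other has the same limit.
\end{proposition}

\begin{proof}
Log-terminality was used only to ensure that $a_k\neq0$ for $k\neq0,\infty$
in Lemma \ref{cobordism}. Choose $V$ disjoint from $H$. Outside a finite set
of $\epsilon$, the support of $\Delta_{Y_i}+\epsilon\pi_i^*H$ is constant, so
$Y'$ and the two varieties $B$ can be chosen independently of $\epsilon$. On
either of them $a_k(\epsilon)=a_k(0)-\epsilon h_k$, where $h_k$ is the
multiplicity of $D_k$ in the pullback of $H$. If $h_k\neq0$, this vanishes
for only one $\epsilon$. If $h_k=0$, the generic point of $D_k$ lies over
$Z\setminus H$. The pair is log-terminal there, so the proof of (i) gives
$a_k>0$ for $k\neq0,\infty$.
\end{proof}

\begin{remark}
Outside the log-terminal case we make no claim about two resolutions that are
not adapted to a common $H$ in this sense. For stringy invariants, the
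corresponding problem is Question I of Veys \cite{Veys}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W\l odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{AB} M.~Atiyah, R.~Bott,
\emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem{BDMV} E.~Bierstone, S.~Da Silva, P.~Milman, F.~Vera Pacheco,
\emph{Desingularization by blowings-up avoiding simple normal crossings},
Proc. Amer. Math. Soc. \textbf{142} (2014); arXiv:1206.5316.

\bibitem{BL} L.~Borisov, A.~Libgober,
\emph{Elliptic genera of singular varieties},
Duke Math. J. \textbf{116} (2003), 319--351. Theorem numbers refer to the
preprint arXiv:math/0007108 of July 2000.

\bibitem{BL2} L.~Borisov, A.~Libgober,
\emph{McKay correspondence for elliptic genera},
Ann. of Math. \textbf{161} (2005), 1521--1569.

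\bibitem{BT} R.~Bott, C.~Taubes,
\emph{On the rigidity theorems of Witten},
J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem{HanLiu} F.~Han, K.~Liu,
\emph{Double complexes and elliptic classes of $K$-equivalent compact complex
manifolds}, arXiv:2612.45114.

\bibitem{Hirz} F.~Hirzebruch,
\emph{Elliptic genera of level $N$ for complex manifolds}, in: Differential
Geometrical Methods in Theoretical Physics, Kluwer, 1988, 37--63.

\bibitem{Kollar} J.~Koll\'ar,
\emph{Lectures on Resolution of Singularities},
Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem{KM} J.~Koll\'ar, S.~Mori,
\emph{Birational Geometry of Algebraic Varieties},
Cambridge University Press, 1998.

\bibitem{Krich} I.~Krichever,
\emph{Generalized elliptic genera and Baker--Akhiezer functions},
Math. Notes \textbf{47} (1990), 132--142.

\bibitem{HLiu} H.~Liu,
\emph{Invariance of elliptic genus under wall-crossing}, arXiv:2405.12587.

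\bibitem{RG} M.~Raynaud, L.~Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e}, Premi\`ere partie,
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Totaro} B.~Totaro,
\emph{Chern numbers for singular varieties and elliptic homology},
Ann. of Math. \textbf{151} (2000), 757--791.

\bibitem{Veys} W.~Veys,
\emph{Arc spaces, motivic integration and stringy invariants},
arXiv:math/0401374.

\bibitem{Waelder} R.~Waelder,
\emph{Rigidity of differential operators and Chern numbers of singular
varieties}, in: Topology of Stratified Spaces, MSRI Publ. 58, 2011;
arXiv:0902.4518.

\bibitem{Wang} C.-L.~Wang,
\emph{$K$-equivalence in birational geometry and characterizations of complex
elliptic genera}, J. Algebraic Geom. \textbf{12} (2003), 285--306.

\bibitem{Wlod} J.~W\l odarczyk,
\emph{Birational cobordisms and factorization of birational maps},
J. Algebraic Geom. \textbf{9} (2000), 425--449.

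\end{thebibliography}

\end{document}
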